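\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\def\d{\partial}
\def\g{\gamma}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{subs}[thm]{}

\begin{document}

\title[Generalized duality and boundaries modulo 2]
  {Generalized duality for the signed Bollob\'as-Riordan polynomial
   via boundaries modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ribbon graphs, partial duality, Bollob\'as-Riordan polynomial,
boundaries modulo 2.}

\begin{abstract}
We give a short proof of Chmutov's relation between the signed
Bollob\'as-Riordan polynomials of a ribbon graph and of its dual with respect to
a set of edges. On the surface $xyz^2=1$ the normalized polynomial is determined
by the edge-rectangles and one curve, the boundary of the subgraph of negative
edges. Duality does not move this curve, because the change of vertices and the
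change of signs cancel modulo~2. The proof applies to all signed ribbon graphs,
orientable or not, and has no induction and no case analysis.
\end{abstract}

\maketitle

\section*{Introduction}

We give a new proof of the main theorem of S.~Chmutov's paper \cite{Ch}. He
associated a dual graph $G^A$ with every signed ribbon graph $G$ and every set
$A$ of its edges. The operation is now usually called {\it partial duality}. He
proved that the signed Bollob\'as-Riordan polynomials of $G$ and $G^A$, suitably
normalized, agree on the surface $xyz^2=1$.

The idea of our proof fits in one line. Let $V$ be the set of vertex-discs and
$N$ the set of negative edges, and add boundaries of discs modulo~2. On the
surface in question the normalized polynomial depends only on the
edge-rectangles and on the curve $\g=\d V+\d N$. Duality keeps the rectangles,
and it adds $\d A$ to each of the two summands of $\g$. So $\g$ stays where it
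was:
$$(\d V+\d A)+(\d N+\d A)=\d V+\d N\ .$$

Several proofs are known. The original one reduces the theorem to the duality
with respect to a single edge. This reduction rests on a lemma about composing
dualities, which is checked on pictures for a non-loop, an orientable loop, and
a non-orientable loop. The monomials are then compared for each sign of the
edge, using an equality between numbers of boundary components that is stated
without further argument. F.~Vignes-Tourneret \cite{VT} extended the theorem to
a multivariable polynomial. I.~Moffatt \cite{Mo1} proved the orientable case by
means of the HOMFLY polynomial of links in thickened surfaces. Another route,
due to J.~Ellis-Monaghan and I.~Moffatt \cite{EMM1,EMM2} and, for the natural
duality, to J.~Ellis-Monaghan and I.~Sarmiento \cite{EMS}, identifies the
restricted polynomial with a transition polynomial of the medial graph. One
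then determines how dualizing an edge permutes the states of the corresponding
medial vertex.

Our proof dispenses with the reduction to one edge, the composition lemma, the
types of edges, and the auxiliary links and medial graphs. It never compares a
subgraph of $G$ with a subgraph of $G^A$. Its only topological input is that an
arc lies on the boundary of a union of discs when exactly one of the discs
contains it.

Much of the setting is borrowed. The arcs we use form the {\it gem} of S.~Lins
\cite{Li}, and partial duality is known to exchange two colors in the gem along
the dualized edges \cite{EZ,CVT}. The rewriting of a monomial in \eqref{eq:term}
is a variant of those in \cite{Ch,VT}. The sum \eqref{eq:sum} has the form of a
Kauffman bracket, as in \cite[section 6]{Ch}, or equivalently of a transition
polynomial. The curve $\g$ consists of the vertex circles of $G^N$, a graph
which occurs in Moffatt's {\it unsigning} \cite{Mo2}. What we contribute is the
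calculation modulo~2, which replaces the local analysis of the earlier proofs by
the cancellation displayed above. Sections \ref{s:rg} and \ref{s:br} contain the
definitions, and the proof is in section \ref{ss:proof}. It uses no result from
the cited papers.

\section{Ribbon graphs and generalized duality}\label{s:rg}

\begin{defn}[\cite{BR}]
A {\it ribbon graph} $G$ is a compact surface, orientable or not, built from a
finite set $V$ of disjoint discs, the {\it vertices}, and a finite set $E$ of
disjoint rectangles, the {\it edges}. Each rectangle is glued along two opposite
sides to segments of the boundary circles of the vertices, and all these
segments are disjoint. The graph is {\it signed} if a set $N\subseteq E$ of
{\it negative} edges is given. The other edges are {\it positive}.
\end{defn}

For $F\subseteq E$, the {\it spanning subgraph} $G_F$ is the union of all the
vertices and of the edges in $F$. Its boundary runs along two opposite sides of
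every rectangle. These are the glued sides for an edge outside $F$, and the
other two sides for an edge in $F$.

Throughout the paper, the sum of two sets means their symmetric difference.

\begin{defn}[\cite{Ch}]\label{def:dual}
Let $A\subseteq E$. To obtain the {\it dual graph} $G^A$, remove the interiors of
the vertices of $G$ and glue a new disc to each boundary circle of $G_A$. The new
discs are the vertices of $G^A$, the old rectangles are its edges, and $N+A$ is
its set of negative edges.
\end{defn}

This is the form of the definition given in the introduction of \cite{Ch}. In
section~1 of that paper the same graph is encoded by an arrow presentation. Its
circles are the boundary circles of $G_A$, and its arrows are the sides of the
rectangles lying on them, directed along the oriented boundaries of the
rectangles. Filling in the circles and gluing each rectangle back along its two
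arrows gives precisely the surface of definition \ref{def:dual}.

\begin{subs}\label{ss:mod2} {\bf Boundaries modulo 2.}\end{subs}

The corners of the rectangles cut the boundaries of the vertices and edges into
{\it arcs}. These are the sides of the rectangles and the {\it gaps}, the
segments of the vertex circles between consecutive glued sides. The circle of an
isolated vertex counts as one gap. Every gap lies on the boundary of $G_A$, so
$G^A$ has the same gaps as $G$. Thus the two graphs have the same rectangles and
the same arcs.

For a set $S$ of vertices or of edges, let $\d S$ be the set of arcs contained in
an odd number of members of $S$. Then $\d(S+T)=\d S+\d T$. For a set $C$ of arcs,
let $c(C)$ be the number of connected components of their union.

An arc is contained in at most two of the discs and rectangles that make up
$G_F$, and it lies on the boundary of $G_F$ if and only if it is contained in
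exactly one. Hence
\begin{equation}\label{eq:bd}
\mbox{the boundary of $G_F$ is formed by the arcs of\ \ } \d V+\d F\ .
\end{equation}

\section{The Bollob\'as-Riordan polynomial}\label{s:br}

Write $v(G)=|V|$. For $F\subseteq E$, let $k(F)$ be the number of connected
components of $G_F$ and $f(F)$ the number of its boundary circles. Put
$$r(F)=v(G)-k(F)\ ,\qquad n(F)=|F|-r(F)\ ,\qquad
  s(F)=\frac{|N\cap F|-|N\setminus F|}{2}\ ,$$
and $k(G)=k(E)$, $r(G)=r(E)$.

\begin{defn}[\cite{BR,CP}]
The {\it signed Bollob\'as-Riordan polynomial} of $G$ is
$$R_G(x,y,z)=\sum_{F\subseteq E}
   x^{r(G)-r(F)+s(F)}\,y^{n(F)-s(F)}\,z^{k(F)-f(F)+n(F)}\ .$$
\end{defn}

Since $s(F)$ can be a half-integer, we adopt the convention of \cite{Ch}: on the
surface $xyz^2=1$ the square roots are chosen so that $x^{1/2}y^{1/2}z=1$. Such a
choice exists at every point of the surface, and it has no effect on a
polynomial whose exponents are all integers.

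\section{Main result}\label{s:mr}

\begin{thm}[{\cite[theorem 3.1]{Ch}}]\label{th:main}
Let $G$ be a signed ribbon graph, let $A$ be any set of its edges, and let
$G'=G^A$. Then, on the surface $xyz^2=1$,
$$x^{k(G)}y^{v(G)}z^{v(G)+1}R_G(x,y,z)\ =\
  x^{k(G')}y^{v(G')}z^{v(G')+1}R_{G'}(x,y,z)\ .$$
\end{thm}

\begin{subs}\label{ss:proof} {\bf Proof of the theorem.}\end{subs}

Put $\g=\d V+\d N$. We have $|F|-2s(F)=|F\setminus N|+|N\setminus F|=|F+N|$, so
the contribution of $F$ to the left-hand side is
\begin{equation}\label{eq:term}
\begin{split}
&x^{k(F)+s(F)}\,y^{k(F)+|F|-s(F)}\,z^{2k(F)+|F|+1-f(F)}\\
&\qquad\qquad
 =\bigl(x^{1/2}y^{1/2}z\bigr)^{2k(F)+2s(F)}\,(yz)^{|F+N|}\,z^{1-f(F)}\ .
\end{split}
\end{equation}
On our surface the first factor equals $1$. The set $S=F+N$ runs over all subsets
of $E$ as $F$ does, and by \eqref{eq:bd} we have
$f(F)=c(\d V+\d F)=c(\g+\d S)$. Therefore, for every signed ribbon graph,
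\begin{equation}\label{eq:sum}
\fbox{$\displaystyle
x^{k(G)}y^{v(G)}z^{v(G)+1}R_G(x,y,z)\Big|_{xyz^2=1}
  \ =\ \sum_{S\subseteq E}(yz)^{|S|}\,z^{1-c(\g+\d S)}$}\ .
\end{equation}

The right-hand side depends only on the arcs, the rectangles, and $\g$. The graph
$G'$ has the same arcs and rectangles as $G$. Its vertex circles form the
boundary of $G_A$, so $\d V'=\d V+\d A$ by \eqref{eq:bd}, and its set of negative
edges is $N'=N+A$. Hence it also has the same curve:
$$\g'=\d V'+\d N'=(\d V+\d A)+(\d N+\d A)=\g\ .$$
So \eqref{eq:sum} is the same sum for $G$ and for $G'$.
\hspace*{\fill}$\square$

\begin{exa}
Let $G$ be the punctured torus with one vertex and two interlaced positive loops
$1$ and $2$, and let $A=\{1\}$. Then $G'$ is an annulus with two vertices, joined
by the negative edge $1$ and the positive edge $2$. In $G$ the curve $\g$ is the
vertex circle. In $G'$ the same curve bounds the disc formed by the two vertices
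and the edge $1$. For $S=\emptyset,\{1\},\{2\},\{1,2\}$ the numbers $c(\g+\d S)$
are $1,2,2,1$, and \eqref{eq:sum} gives $1+2y+y^2z^2$. Directly from the
definition,
$$R_G=1+2y+y^2z^2\ ,\qquad
  R_{G'}=x^{1/2}y^{-1/2}+2x^{1/2}y^{1/2}+x^{-1/2}y^{1/2}\ .$$
On the surface, the normalizing factors are $1$ and $yz$, and $R_{G'}$ becomes
$(yz)^{-1}+2z^{-1}+yz$. Both products equal $1+2y+y^2z^2$.
\end{exa}

\section{Further remarks}

{\bf 1.} Neither the surface nor the convention on square roots can be relaxed.
If $G$ is one positive orientable loop, then its dual is one negative bridge.
Before restriction, the two sides in theorem \ref{th:main} are $xyz^2(1+y)$ and
$xyz^2(1+y)\cdot x^{1/2}y^{1/2}z$.

\medskip
{\bf 2.} The proof explains the rule for signs in definition \ref{def:dual}. The
rectangles are disjoint, so a set of edges is determined by its boundary. Hence
$N+A$ is the only choice of negative edges in the dual graph that keeps $\g$
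fixed.

\medskip
{\bf 3.} The multivariable theorem of \cite{VT} needs no extra work. At $q=1$ the
polynomial of that paper is
$$\sum_{F\subseteq E}t^{f(F)}\prod_{e\in F+N}\alpha_e
  \ =\ \sum_{S\subseteq E}t^{c(\g+\d S)}\prod_{e\in S}\alpha_e\ ,$$
where $t$ and the $\alpha_e$ are independent variables. It is invariant under
duality because $\g$ is.

\medskip
{\bf 4.} The composition law $(G^A)^B=G^{A+B}$ of \cite{Ch}, which we did not
need, follows from the same calculation. Both graphs have the arcs and rectangles
of $G$, the vertex circles $\d V+\d A+\d B$, and the negative edges $N+A+B$.

\end{document}
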